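\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\title{Special Directions over Prime Fields:\\
The R\'edei--Megyesi Bound at Positive Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A direction is special for a set of $np$ points in $\F_p^2$ if some line in
that direction does not contain exactly $n$ of the points. We prove that,
for $p\ge45n$, such a set is a union of parallel lines or has at least
$(p+3-n)/2$ special directions. For $n=1$ this is the bound of R\'edei and
Megyesi, and it is attained for every even proper divisor $n$ of $p-1$.
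The bound comes from a structure theorem: a set with at most $2p/3+1-8n$
special directions is a disjoint union of lines and homothetic copies of
the Lov\'asz--Schrijver configuration. This also extends the gap theorem of
G\'acs to sets of positive density. For all odd primes and all
cardinalities, we show that a set of $np-r$ points, $0\le r<p$, lies on $n$
lines or has at least $(p+3-r)/2-2(n-1)$ special directions. Thus the bound
proposed by Ghidelli holds up to a loss linear in $n$, and such a loss is
necessary.
\end{abstract}

\section{Introduction}
Throughout, $p$ is an odd prime, and a \emph{direction} of $\F_p^2$ is a
parallel class of lines. Write the size of a nonempty set
$S\subseteq\F_p^2$ as $np-r$ with $0\le r<p$. A direction is \emph{special}
for $S$ if one of its lines meets $S$ in a number of points other than
$n-1$ and $n$. When $r=0$, all lines of a nonspecial direction contain $n$
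points, and $S$ is \emph{equidistributed} in that direction.

For $n=1$ the special directions are those spanned by two points of $S$,
and three classical theorems describe how many there can be. A noncollinear
set of $p$ points has at least $(p+3)/2$ of them, by R\'edei and Megyesi
\cite{Redei}. Equality holds only for the affine images of
\begin{equation}\label{eq:cross}
 K=\{(t^2,0):t\in\F_p\}\cup\{(0,t^2):t\in\F_p\},
\end{equation}
by Lov\'asz and Schrijver \cite{LS}; we call these images \emph{crosses}.
Every other noncollinear set of $p$ points has more than $2(p-1)/3$ special
directions, by G\'acs \cite{Gacs}.

Ghidelli \cite{Ghidelli} asked whether the bound $(p+3)/2$ persists for
larger $n$. Kiss and Somlai \cite{KissSomlai} showed that it fails near
density $1/2$, where the triangle $\{(x,y):0\le y<x\le p-1\}$ has only three
special directions. Wang \cite{Wang} classified the sets with four special
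directions, which exist only for $p\le17$. The general lower bounds in
\cite{Ghidelli,GKS} are of order $p/n$ and $\sqrt p/\log p$, so they are
$o(p)$ as soon as $n\to\infty$. In this paper we extend all three classical
theorems to sets of small positive density. Our first result gives the
structure of the sets with few special directions.

\begin{theorem}[Structure and gap]\label{thm:structure}
Let $S\subseteq\F_p^2$ have $np$ points and $k$ special directions, and
suppose that $S$ is not a union of parallel lines. If
$k\le 2p/3+1-8n$, then in suitable affine coordinates $S$ is a disjoint
union of parallel lines (possibly none) and of sets $c+\lambda K$ with
$c\in\F_p^2$ and $\lambda\in\F_p^\times$. Moreover,
\begin{equation}\label{eq:window}
 \frac{p+3}{2}-\Bigl\lfloor\frac n2\Bigr\rfloor\le k\le\frac{p+3}{2}.
\end{equation}
\end{theorem}

Hence no set of $np$ points has $k$ special directions with
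$(p+3)/2<k\le2p/3+1-8n$. For $n=1$ this is G\'acs's gap up to an additive
constant. The lower bound in \eqref{eq:window} is exact.

\begin{theorem}[Sharp bound]\label{thm:sharp}
Let $n$ be a positive integer.
\begin{enumerate}
\item If $p\ge45n$, then every set of $np$ points in $\F_p^2$ that is not a
union of parallel lines has at least $(p+3)/2-\lfloor n/2\rfloor$ special
directions.
\item If $2\le n<p/2$ and $2\lfloor n/2\rfloor$ divides $p-1$, then some set
of $np$ points has exactly $(p+3)/2-\lfloor n/2\rfloor$ special directions.
\end{enumerate}
\end{theorem}

In particular, the bound $(p+3)/2$ already fails for sets of $2p$ points.
The triangle shows that the first part needs some restriction on the
density; we have not optimized the constant $45$. Taking $n=(p-1)/2$ in the
second part gives the following family.

\begin{corollary}\label{cor:quarter}
For every prime $p\equiv1\pmod4$ there is a subset of $\F_p^2$ with exactly
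$(p+7)/4$ special directions.
\end{corollary}

Our last theorem has no hypothesis on the density or on the divisibility
of $|S|$.

\begin{theorem}[General bound]\label{thm:general}
Let $S\subseteq\F_p^2$ have $np-r$ points, where $n\ge1$ and $0\le r<p$.
If $S$ is not contained in a union of $n$ lines, then it has at least
\[
 \frac{p+3-r}{2}-2(n-1)
\]
special directions.
\end{theorem}

For $n=1$ this is precisely the theorem of R\'edei, Megyesi and Sz\H onyi
\cite{Redei,Szonyi}. Ghidelli's question \cite[Problem~1.4]{Ghidelli} was
whether $(p+3-r)/2$ is a lower bound for every $n$.
Theorem~\ref{thm:general} shows that it is, up to a correction linear in
$n$, and Theorem~\ref{thm:sharp} shows that a correction of this order is
needed. For $r=0$ and density $\delta=n/p$, the bound exceeds
$(1/2-2\delta)p$. It is therefore linear in $p$ at every fixed density below
$1/4$ and, by complementation, above $3/4$. We obtain no new lower bound for
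the densities in between.

\subsection{Relation to earlier work}
Under the hypotheses of Theorem~\ref{thm:general}, Ghidelli
\cite[Theorem~1.3]{Ghidelli} proved the bound $(p+n+2-r)/(n+1)$. He also
noted that a cross together with $n-1$ disjoint lines has $(p+3)/2$ special
directions. For $r=0$, Ghidelli, Kiss and Somlai \cite{GKS} excluded
$4\le k\le\sqrt p/(8(2+\log p))$ at all densities, answering a question of
Adriaensen, Sz\H onyi and Weiner \cite{ASW}. Their proof and that of
\cite{Wang} estimate the variance of the line counts in each direction by
character sums. Since Weil's bound is trivial in degree above $\sqrt p$,
these estimates do not reach the range considered here. For sets of odd
size at most $p$, Sziklai \cite{Sziklai} has recently determined the cases
of equality in Sz\H onyi's bound.

We start from the same vanishing of moments as \cite{LS}, which is
equivalent to the degree bound of \cite[Proposition~3.1]{KissSomlai}. We
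read it as a Cayley--Bacharach condition on $S$ itself. That small sets
satisfying such a condition lie on curves of low degree is a classical
principle; see Ellia and Peskine \cite{EP} and the survey \cite{EGH}. We
prove the version that we need. We then study the resulting curve by
comparing the Frobenius map with its osculating lines and conics, an idea
due to St\"ohr and Voloch \cite{SV}. The completion of a set of $np-r$
points to total weight $np$ follows Sz\H onyi's method \cite{Szonyi}. The
treatment of linear components is a differentiation argument in the style
of R\'edei; see Bir\'o \cite{Biro} for related results on two-valued
polynomials.

\subsection{Organization}
Section~\ref{sec:curve} places $S$ on a curve of low degree, every component
of which contains many points of $S$. Section~\ref{sec:frobenius} derives a
polynomial identity on this curve and proves Theorem~\ref{thm:general}.
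Section~\ref{sec:components} decomposes $S$ into lines, parabolas and
crosses. Section~\ref{sec:sharp} compares the projections of these pieces,
proves Theorem~\ref{thm:structure}, and constructs the extremal sets of
Theorem~\ref{thm:sharp}.

\section{Vanishing moments and the supporting curve}\label{sec:curve}
A function $f:\F_p^2\to\mathbb Z$ is \emph{equidistributed} in a direction
if it has the same sum on all lines of that direction. Suppose that $f$ has
total sum $np$ and is equidistributed in $p$ directions. Let $L$ be the line
through a point $z$ in the remaining direction. Adding the sums over all
lines through $z$ gives $np+pf(z)=np+\sum_Lf$. Hence
\begin{equation}\label{eq:trivial}
 f\text{ is constant on each line of the remaining direction.}
\end{equation}
In particular, a set of $np$ points with at most one special direction is a
union of parallel lines.

We say that a function $f:\F_p^2\to\Fb$ has \emph{order at least $u$} if
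$\sum_zf(z)P(z)=0$ for every $P\in\Fb[x,y]$ of degree less than $u$. For a
function with values in $\frac12\mathbb Z$, the term refers to its reduction
modulo $p$. Since $\sum_{t\in\F_p}t^j=0$ for $0\le j\le p-2$, the indicator
function of a line has order at least $p-1$.

\begin{lemma}[Moments]\label{lem:moments}
If $f:\F_p^2\to\mathbb Z$ is equidistributed in $u\le p-1$ directions, then
$f$ has order at least $u$. Modulo $p$, it is represented by a polynomial
$F\in\F_p[x,y]$ of degree at most $2p-2-u$.
\end{lemma}
\begin{proof}
For $0\le j<u$, the binary form $\xi\mapsto\sum_zf(z)(\xi\cdot z)^j$ of
degree $j$ vanishes at $u$ points of the projective line, so it is zero. The
binomial coefficients in its expansion are nonzero modulo $p$, which proves
the first assertion. For the second, take
\[
 F=\sum_{a,b\in\F_p}f(a,b)\bigl(1-(x-a)^{p-1}\bigr)\bigl(1-(y-b)^{p-1}\bigr).
\]
The coefficient of $x^iy^j$ is the sum of $f$ against a polynomial of degree
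at most $2p-2-i-j$. It vanishes if $i+j>2p-2-u$.
\end{proof}

\begin{lemma}[Complete intersections]\label{lem:ci}
Let $P,Q\in\Fb[x,y]$ be coprime, of degrees $a$ and $b$. A function of order
at least $a+b-1$ that is supported on their common zeros is zero.
\end{lemma}
\begin{proof}
We may assume that $a,b\ge1$. The homogenizations of $P$ and $Q$ generate
the saturated ideal of a projective scheme of length $ab$. By the Koszul
resolution, its homogeneous coordinate ring has dimension $ab$ in degree
$a+b-2$. Hence polynomials of degree at most $a+b-2$ take arbitrary
prescribed values on the common zeros of $P$ and $Q$.
\end{proof}

A \emph{supporting polynomial} of a nonzero function $f$ on $\F_p^2$ is a
nonzero $G\in\F_p[x,y]$ of least degree that vanishes on $\supp f$. By
linear algebra, the least degree is the same over $\Fb$. By minimality, $G$
is squarefree. Its \emph{components} are the curves defined by its
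irreducible factors over $\Fb$. A point of a component is \emph{private} if
it lies on no other component, and \emph{rational} if it lies in $\F_p^2$.

\begin{proposition}[Supporting curve]\label{prop:curve}
Let $f:\F_p^2\to\F_p$ be nonzero and of order at least $u\ge1$. Suppose that
$|\supp f|<d(u+2-d)$ for some positive integer $d$. Let $G$ be a supporting
polynomial, and put
\[
 m=\deg G,\qquad v=u+2-m.
\]
Then $m<d$ and $2m\le u$. Every component is defined over $\F_p$, and a
component of degree $e$ has at least $ev$ private points in $\supp f$.
\end{proposition}
\begin{proof}
Let $h(l)$ be the dimension of the space of functions on $\supp f$ given by
polynomials of degree at most $l$. Put $i=\lfloor(u-1)/2\rfloor$ and
$j=\lfloor u/2\rfloor$, so that $i+j=u-1$. The spaces for $l=i$ and $l=j$
are orthogonal under the nondegenerate form $(P,Q)\mapsto\sum fPQ$. Thus
\begin{equation}\label{eq:isotropy}
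 h(i)+h(j)\le|\supp f|.
\end{equation}
If $m>j$, the left side equals
$\binom{i+2}2+\binom{j+2}2=\lfloor(u+2)^2/4\rfloor\ge d(u+2-d)$, contrary to
the hypothesis. Hence $2m\le u$.

Next let $P\ne0$ vanish on $\supp f$ and have degree at most $j$. Put
$Q=\gcd(P,G)$. The function $Qf$ has order at least $u-\deg Q$ and is
supported on the common zeros of the coprime polynomials $P/Q$ and $G/Q$.
Since $\deg P+m\le u$, Lemma~\ref{lem:ci} gives $Qf=0$. By minimality,
$\deg Q=m$, so $G$ divides $P$. For $l=i,j$ we therefore have
\[
 h(l)=\binom{l+2}{2}-\binom{l-m+2}{2}=ml-\frac{m(m-3)}2 .
\]
Now \eqref{eq:isotropy} becomes
\begin{equation}\label{eq:size}
 |\supp f|\ge m(u+2-m).
\end{equation}
Since $s(u+2-s)$ increases for $s\le u/2$, this gives $m<d$. Note that the
proof of \eqref{eq:size} used only the order of $f$ and the inequality
$2m\le u$.

Write $G=G_1H$, where $G_1$ is irreducible over $\Fb$ of degree $e$. The
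support of $Hf$ consists of the private points of $G_1=0$ in $\supp f$.
By the minimality of $G$, no nonzero polynomial of degree less than $e$
vanishes on this set. In particular, the set is nonempty. Every Galois
conjugate of $G_1$ divides $G$ and vanishes on it, so the component is
defined over $\F_p$. Finally, $Hf$ has order at least $u-m+e\ge2e$.
Applying \eqref{eq:size} to $Hf$ gives $|\supp Hf|\ge e(u+2-m)$.
\end{proof}

The following lemma will let us pass from the private points to all points.

\begin{lemma}[Intersection points]\label{lem:nodes}
Let $G$ be squarefree of degree $m<p$. If a function of order at least
$2m-2$ is supported on points that lie on two or more components of $G$,
then it is zero.
\end{lemma}
\begin{proof}
Since $m<p$, each irreducible factor of $G$ has a nonzero partial
derivative. Hence no such factor divides both $G_x$ and $G_y$, and some
$\Fb$-linear combination of $G_x$ and $G_y$ is coprime to $G$. It vanishes
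at every point on two components. Apply Lemma~\ref{lem:ci}.
\end{proof}

\section{The Frobenius identity and the general bound}\label{sec:frobenius}
Put $X=x-x^p$ and $Y=y-y^p$. We first recall an argument of St\"ohr and
Voloch \cite{SV}.

\begin{lemma}[Frobenius and tangent lines]\label{lem:sv}
Let $P\in\F_p[x,y]$ be irreducible over $\Fb$, of degree $2\le e<p$. At a
smooth point of the curve $P=0$ where $x$ is a local coordinate, the power
series $d^2y/dx^2$ is nonzero. Moreover, $P$ does not divide $XP_x+YP_y$,
and $P$ has at most $e(e+p-1)/2$ zeros in $\F_p^2$.
\end{lemma}
\begin{proof}
If $d^2y/dx^2=0$, the tangent line meets the curve with multiplicity at
least $p>e$, which contradicts B\'ezout's theorem. Put $\Phi=XP_x+YP_y$.
After exchanging the variables if necessary, there is a smooth point where
$x$ is a local coordinate. If $P$ divides $\Phi$, then $Y=X\,dy/dx$ on the
curve. Differentiating gives $X\,d^2y/dx^2=0$, which we have excluded.
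Finally, at a rational zero of $P$, the polynomial $\Phi-P$ vanishes
together with both its partial derivatives. Thus $P$ and $\Phi$ meet there
with multiplicity at least two, and B\'ezout's theorem gives the bound.
\end{proof}

Now let $f$ be equidistributed in $u\le p-1$ directions, and suppose that
Proposition~\ref{prop:curve} applies to its reduction modulo $p$. With $F$
as in Lemma~\ref{lem:moments}, the product $FG$ vanishes on $\F_p^2$ and has
degree at most $2p-v$. Division by $X$ and $Y$ gives
\begin{equation}\label{eq:frobenius}
 FG=XB+YA,\qquad \deg A,\ \deg B\le p-v.
\end{equation}
Note that $m-1\le p-v$, because $u\le p-1$. Introduce the vectors
\[
 w=(A,-B),\qquad \tau=(G_y,-G_x),\qquad \zeta=(X,Y).
\]
Restricting \eqref{eq:frobenius} to the curve, and differentiating it at a
rational point of the curve, we obtain
\begin{align}
 \det(w,\zeta)&=0&&\text{on the curve }G=0,\label{eq:parallel}\\
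 w&=f\tau&&\text{at its rational points.}\label{eq:values}
\end{align}

\begin{proposition}[Unions of lines]\label{prop:lines}
Let $f:\F_p^2\to\{0,1,2\}$ have total sum $np>0$ and take the value $2$ at
most $r$ times. Suppose that $f$ is equidistributed in $u\le p-1$
directions, where $2u\ge p+r+4n-4$. Then $f$ is the sum of the indicator
functions of $n$ lines.
\end{proposition}
\begin{proof}
We have $2(u+2-2n)\ge p+r$, and the left side is even, so it exceeds $p$.
Hence Proposition~\ref{prop:curve} applies with $d=2n$. It gives $m\le2n-1$
and therefore $2v\ge p+r+2$.

Consider a component of degree $e$. By \eqref{eq:values}, the vector
$w-\tau$ vanishes at $ev-r\ge e(v-r)$ or more of its points. The entries of
$w-\tau$ have degree at most $p-v<v-r$. By B\'ezout's theorem, $w=\tau$ on
the whole component. Then \eqref{eq:parallel} says that $XG_x+YG_y$ vanishes
on it, so it is a line by Lemma~\ref{lem:sv}. At a private point of this
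line $\tau\ne0$, so \eqref{eq:values} gives $f=1$ at all its private
rational points.

Thus the components are lines $L_1,\ldots,L_m$, and $f-\sum_i\one_{L_i}$ is
supported on their intersection points. This difference has order at least
$u\ge2m$, so it vanishes modulo $p$ by Lemma~\ref{lem:nodes}. Both $f$ and
$\sum_i\one_{L_i}$ take values in $\{0,\ldots,p-1\}$, so they are equal.
Comparing total sums gives $m=n$.
\end{proof}

\begin{lemma}[Completion]\label{lem:completion}
Let $|S|=np-r$ with $0\le r<p$, and fix $u$ nonspecial directions of $S$,
where $(p+r)/2\le u\le p$. There is a set $R$ of $r$ points such that
$\one_S+\one_R$ is equidistributed in these directions.
\end{lemma}
\begin{proof}
Assume that $r>0$. Choose coordinates in which the given directions consist
of the lines $sx+y=t$ for $u$ values of $s\in\F_p$. For each of these
values, let $\Delta_s$ be the set of the $r$ intercepts $t$ whose lines
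contain $n-1$ points of $S$. Then
\[
 \sum_{t\in\Delta_s}t^j=n\sum_{t\in\F_p}t^j-\sum_{(a,b)\in S}(sa+b)^j
 \qquad(1\le j\le r),
\]
and the right side is a polynomial in $s$ of degree at most $j$. Since
$r<p$, Newton's identities give a polynomial $\Gamma\in\F_p[s,t]$ of total
degree $r$, monic of degree $r$ in $t$, with
$\Gamma(s,t)=\prod_{t_0\in\Delta_s}(t-t_0)$ at each of the $u$ values of $s$.

An irreducible factor of $\Gamma$ over $\Fb$ of total degree $e$ can be
taken monic of degree $e$ in $t$. It therefore has $eu$ rational zeros that
lie on no other factor, and in particular it is defined over $\F_p$. Since
$e\le r$, we have $eu>e(e+p-1)/2$, so $e=1$ by Lemma~\ref{lem:sv}. Hence
$\Gamma=\prod_{(a,b)\in R}(t-sa-b)$ for a set $R$ of $r$ points, and this
set has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the number $k$ of special directions is smaller than the stated
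bound. Then $u=p+1-k$ satisfies $2u\ge p+r+4n-4\ge p+r$. If $k\ge2$, apply
Lemma~\ref{lem:completion}, and then Proposition~\ref{prop:lines} to
$f=\one_S+\one_R$. If $k\le1$, apply Lemma~\ref{lem:completion} to $p$ of
the nonspecial directions, and then \eqref{eq:trivial}. In both cases the
support of $f$, and hence $S$, is covered by $n$ lines.
\end{proof}

\section{Parabolas and half-lines}\label{sec:components}
In this section $S$ satisfies the hypotheses of
Theorem~\ref{thm:structure}, and $f=\one_S$. By \eqref{eq:trivial} we have
$k\ge2$, so the number $u=p+1-k$ of nonspecial directions satisfies
\begin{equation}\label{eq:u}
 p/3+8n\le u\le p-1.
\end{equation}
In particular $p>12n$. Proposition~\ref{prop:curve} applies with $d=3n$.
It gives $m<3n$ and $v>p/3+5n$, whence
\begin{equation}\label{eq:range}
 3v>p+5m,\qquad v>3m,\qquad p>4m.
\end{equation}
We keep the notation of \eqref{eq:frobenius}--\eqref{eq:values}. A component
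may now contain too few points of $S$ to force $w=\tau$. On a nonlinear
component we use two other auxiliary functions: one with fewer poles, and
one that vanishes twice at every point of $S$.

A \emph{parabola} is an irreducible conic tangent to the line at infinity.
If it is defined over $\F_p$, its rational points form a set
$\{c+ta+t^2b:t\in\F_p\}$ with $a,b\in\F_p^2$ independent, which we also call
a parabola.

\begin{proposition}[Nonlinear components]\label{prop:parabola}
Every component $C$ of degree $e\ge2$ is a parabola, and all its private
rational points belong to $S$.
\end{proposition}
\begin{proof}
The derivation $G_y\partial_x-G_x\partial_y$ preserves the ideal of $C$, so
it acts on the function field of $C$. We denote it by a prime. For $z=(x,y)$
we have $z'=\zeta'=\tau$. Put $J=\det(z',z'')$, so that
$J'=\det(z',z''')$. As polynomials,
\[
 \deg z'\le m-1,\quad \deg z''\le2m-3,\quad
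 \deg J\le3m-4,\quad \deg J'\le4m-6.
\]
Where $x$ is a local coordinate, $J=(x')^3\,d^2y/dx^2$, so $J$ is not
identically zero on $C$ by Lemma~\ref{lem:sv}. By \eqref{eq:parallel}, there
is a rational function $\kappa$ on $C$ with $w=\kappa\zeta$. Define
\[
 E_1=2\kappa\det(z',w)+J,\qquad
 E_2=3J\det(w,z'')-3J^2+J'\det(z',w).
\]
We show that both vanish on $C$ by counting zeros and poles at the places
of its function field over $\Fb$.

\emph{Local expansions.}
At a place above an affine point that is not rational, $\zeta$ does not
vanish. So $\kappa$ and $E_1$ are regular there.

Consider a place above a rational point that is singular on $G=0$. Since
$X$ and $Y$ generate the maximal ideal of the local ring at that point, any
polynomial vanishing there has valuation at least the smaller of the
valuations of $X$ and $Y$. The vectors $z'$ and $z''$ vanish at the point,
and so does $w$ by \eqref{eq:values}. Hence $\kappa$ is regular, and
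$\det(z',w)$, $\det(w,z'')$ and $J$ vanish at least twice. The same is then
true of $E_1$ and $E_2$.

At a rational point that is smooth on $G=0$ we have $z'\ne0$. As $p>12$,
there is a local parameter $t$ with $t'=1+O(t^4)$. Then
\[
 \zeta=tz'-\frac{t^2}2z''+\frac{t^3}6z'''+O(t^4),
\]
where $z',z'',z'''$ are functions on $C$; indeed, both sides vanish at the
point and have derivative $z'+O(t^3)$. Thus $\lambda=\kappa t$ is regular,
and by \eqref{eq:values} its value at the point is that of $f$. Moreover,
\begin{align}
 E_1&=J-\lambda^2\Bigl(J-\frac{J't}3\Bigr)+O(t^2),\label{eq:E1}\\
 E_2&=3J^2(\lambda-1)-\frac{\lambda JJ't}2+O(t^2).\label{eq:E2}
\end{align}

\emph{Vanishing of $E_1$.}
We have seen that $E_1$ is regular at every affine place. It vanishes above
every point of $S\cap C$, by \eqref{eq:E1} in the smooth case, so it has at
least $ev$ zeros. At a place at infinity, let $\rho$ be the larger of the
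pole orders of $x$ and $y$; these numbers sum to $e$. One of $X,Y$ has a
pole of order $p\rho$, while the entries of $w$ have poles of order at most
$(p-v)\rho$. Hence $\kappa$ vanishes to order at least $v\rho$, and $E_1$
has a pole of order at most
\[
 \rho\max\{p-2v+m-1,\ 3m-4\}<\rho v,
\]
by \eqref{eq:range}. So $E_1$ has fewer than $ev$ poles, and $E_1=0$.

\emph{Vanishing of $E_2$.}
At a point of $S\cap C$ that is smooth on $G=0$ we have $\lambda=1+O(t)$.
Since $E_1=0$, equation \eqref{eq:E1} gives $2J(\lambda-1)=J't/3+O(t^2)$,
and then \eqref{eq:E2} gives $E_2=O(t^2)$. Together with the singular case,
this yields at least $2ev$ zeros of $E_2$, counted with multiplicity. But
$E_2$ is a polynomial of degree at most $\max\{p-v+5m-7,\ 6m-8\}<2v$.
Hence $E_2=0$ on $C$.

\emph{The differential equation.}
Write $z'''=\alpha z'+\beta z''$, so that $\beta=J'/J$. Since $E_1=0$ and
$J\ne0$, we may put $\sigma=1/\kappa$. The coordinates of $w$ in the basis
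$z',z''$ are $\det(w,z'')/J$ and $\det(z',w)/J$. The equations $E_1=E_2=0$
show that they equal $1+\beta\sigma/6$ and $-\sigma/2$. Therefore
\[
 \zeta=\Bigl(\sigma+\frac{\beta\sigma^2}6\Bigr)z'-\frac{\sigma^2}2z''.
\]
Differentiate and use $\zeta'=z'$. The coefficient of $z''$ gives
$\sigma'=1-\beta\sigma/3$, and the coefficient of $z'$ then gives
$\alpha=\beta'/3-2\beta^2/9$. Consequently the vector
$\omega=z''-\beta z'/3$ satisfies
\begin{equation}\label{eq:normal}
 \omega'=\frac{2\beta}3\,\omega.
\end{equation}

In characteristic zero, \eqref{eq:normal} is the classical condition of
vanishing affine curvature, which characterizes parabolas. To reach the same
conclusion here, choose a point of $C$ over $\Fb$ where $J\ne0$. Take new
affine coordinates $(x,y)$ centered there in which $z'=(1,0)$ and
$\omega=(0,1)$ at the origin. Then $x$ is a local parameter. By
\eqref{eq:normal}, the ratio $\omega_1/\omega_2$ of the coordinates of
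$\omega$ has derivative zero, so $\omega_1=O(x^p)$. The function
$d^2y/dx^2$ is a nonzero constant multiple of $J/(x')^3$, and its
logarithmic derivative is $\beta-3x''/x'=-3\omega_1/x'=O(x^p)$. It follows
that $y=cx^2+O(x^p)$ with $c\ne0$. Thus $C$ meets the parabola $y=cx^2$ with
multiplicity at least $p>2e$, and so equals it.

Finally, write $G=G_1H$, where $G_1$ defines $C$. On $C$ our derivation is
$H$ times the one attached to $G_1$, for which $\det(z',z'')$ is a nonzero
constant. Hence $J$ is a nonzero constant multiple of $H^3$ on $C$, and it
does not vanish at private points. At a private rational point,
\eqref{eq:E1} and $E_1=0$ force $\lambda\ne0$, so the point belongs to $S$.
\end{proof}

Let $\chi$ be the quadratic character of $\F_p$, with $\chi(0)=0$. For
$c,a\in\F_p^2$ with $a\ne0$, the \emph{half-line function} with
\emph{center} $c$ is defined by
\[
 \varphi_{c,a}(c+ta)=\frac{1+\chi(t)}2\qquad(t\in\F_p),
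\]
and is zero off the line $c+\F_pa$. If $a$ and $b$ are independent, then
$\varphi_{c,a}+\varphi_{c,b}$ is the indicator function of the cross
$\{c+t^2a\}\cup\{c+t^2b\}$, with center $c$ and \emph{arms} $a,b$.

\begin{proposition}[Linear components]\label{prop:halfline}
On the private rational points of a linear component $L$, the function $f$
agrees modulo $p$ with $\one_L$ or with a half-line function on $L$.
\end{proposition}
\begin{proof}
Choose coordinates in which $L$ is the line $y=0$, and form
\eqref{eq:frobenius} in these coordinates. Put $h(x)=G_y(x,0)$ and
$g(x)=2A(x,0)-h(x)$. Then $\deg h\le m-1$ and $\deg g\le p-v$, and the
private points are those with $h(x)\ne0$. By \eqref{eq:values},
\begin{equation}\label{eq:gh}
 g(x)=(2f(x,0)-1)h(x)\qquad(x\in\F_p).
\end{equation}
Hence $g^2-h^2=XV$ for some $V\in\F_p[x]$. If $V=0$, then $g=\pm h$. The
sign is positive because $S$ contains a private point of $L$, and we obtain
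the first alternative.

Suppose that $V\ne0$, and put $\gamma=\deg g$. Since $2\deg h<p$, we have
$\deg V=2\gamma-p$. In this proof a prime denotes $d/dx$. Differentiating
$g^2-h^2=XV$, multiplying by $V$ and eliminating $X$ gives
\[
 g\,(2Vg'-V'g)=V^2+2Vhh'-V'h^2 .
\]
The right side has degree at most $\max\{4\gamma-2p,\ 2\gamma-p+2m-3\}$.
This is less than $\gamma$, by $\gamma\le p-v$ and \eqref{eq:range}. So the
right side is zero, which means that $h^2/V+x$ has derivative zero. This
rational function has numerator and denominator of degree less than $p$, so
it is a constant $c\in\F_p$. As $X=(x-c)-(x-c)^p$, we obtain
\[
 g^2=h^2\Bigl(1-\frac{X}{x-c}\Bigr)=h^2(x-c)^{p-1}.
\]
Thus $g=\pm h\,(x-c)^{(p-1)/2}$, and \eqref{eq:gh} gives
$f(x,0)=(1\pm\chi(x-c))/2$ wherever $h(x)\ne0$.
\end{proof}

\begin{corollary}[Decomposition]\label{cor:pieces}
The set $S$ is a disjoint union of $n$ sets, each a line, a parabola or a
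cross.
\end{corollary}
\begin{proof}
To each component $C$ attach the function $\varphi_C$ supplied by
Proposition~\ref{prop:parabola} or~\ref{prop:halfline}: the indicator of a
line, the indicator of a parabola, or a half-line function. Each has order
at least $(p-1)/2$. Indeed, its sum against a polynomial of degree at most
$(p-3)/2$ is the sum over $t\in\F_p$ of a polynomial in $t$ of degree at
most $p-2$. Hence $f-\sum_C\varphi_C$ has order at least
$\min\{u,(p-1)/2\}\ge2m$. Modulo $p$ it is supported on points that lie on
two or more components, so it vanishes by Lemma~\ref{lem:nodes}. The
functions $2f$ and $2\sum_C\varphi_C$ take integer values between $0$ and
$2m<p$. Therefore $\one_S=\sum_C\varphi_C$ over $\mathbb Q$.

All summands are nonnegative, and their only nonintegral values are the
values $1/2$ at the centers of the half-line functions. So each center is
shared by exactly two half-line functions, which lie on different lines and
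sum to the indicator of a cross. Thus $\one_S$ is a sum of indicators of
lines, parabolas and crosses. These sets are disjoint and have $p$ points
each.
\end{proof}

\section{Crosses and the sharp bound}\label{sec:sharp}
\subsection{Cancellation between the pieces}
Let $S$ be any disjoint union of $n<p$ lines, parabolas and crosses, which
we call its \emph{pieces}. Call a direction \emph{exceptional} if it is the
direction of a linear piece, of an arm of a cross, or of the vector $b$ of a
parabola $\{c+ta+t^2b\}$. There are at most $2n$ exceptional directions.

Let the linear form $\ell$ define a nonexceptional direction. The $i$th
piece meets the line $\ell=t$ in
\begin{equation}\label{eq:projection}
 1+\eta_i\chi(t-t_i)
\end{equation}
points, where $\eta_i\in\{0,\pm1\}$ and $t_i\in\F_p$ are as follows. For a
line, $\eta_i=0$. For a parabola, completing the square shows that
$\eta_i=\chi(\ell(b))$ and that $\ell=t_i$ is a tangent line. For a cross
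with center $c$ and arms $a,b$, the definition of the half-line functions
gives
\[
 \eta_i=\frac{\chi(\ell(a))+\chi(\ell(b))}2,\qquad t_i=\ell(c).
\]
If $\eta_i\ne0$, we say that the piece \emph{marks} the line $\ell=t_i$ with
the sign $\eta_i$.

\begin{lemma}[Cancellation]\label{lem:cancel}
A nonexceptional direction is nonspecial for $S$ if and only if the signs of
the marks on each of its lines sum to zero.
\end{lemma}
\begin{proof}
Let $E(s)$ be the sum of the signs on $\ell=s$. By \eqref{eq:projection},
the line $\ell=t$ contains $n+\sum_sE(s)\chi(t-s)$ points of $S$. The sum
$\sum_t\chi(t-s)\chi(t-s')$ equals $p-1$ for $s=s'$ and $-1$ otherwise.
Since $E$ has at most $n$ nonzero values, the Cauchy--Schwarz inequality
gives
\[
 \sum_t\Bigl(\sum_sE(s)\chi(t-s)\Bigr)^2
 =p\sum_sE(s)^2-\Bigl(\sum_sE(s)\Bigr)^2\ge(p-n)\sum_sE(s)^2 .
\]
Hence the left side vanishes exactly when $E=0$.
\end{proof}

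\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Decompose $S$ by Corollary~\ref{cor:pieces}. By Lemma~\ref{lem:cancel}, in a
nonspecial and nonexceptional direction every marked line is marked by at
least two pieces.

A parabola marks one of its tangents in every nonexceptional direction. At
most two of its tangents pass through a given point. At most four are
tangent to another given parabola, by B\'ezout's theorem for the dual
conics. So if some piece were a parabola, then $u\le2n+4(n-1)$, contrary to
\eqref{eq:u}. Thus the pieces are lines and crosses. The lines are disjoint,
hence parallel, and by hypothesis there is at least one cross.

Consider two crosses, with arms $a_1,b_1$ and $a_2,b_2$, and put
$Q_i(\ell)=\ell(a_i)\ell(b_i)$. In a nonexceptional direction, the $i$th
cross marks no line exactly when $\chi(Q_i(\ell))=-1$. The centers of the
crosses are distinct, so each cross marks a line in at most $n-1$ nonspecial
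directions. Hence $\chi(Q_1)=\chi(Q_2)=-1$ in at least
$u-2n-2(n-1)>p/3+1$ directions. On the other hand, each $\chi(Q_i)$ sums to
zero over the $p+1$ directions, so the number of such directions is at most
\[
 \frac14\sum_{\ell}\bigl(1-\chi(Q_1(\ell))\bigr)\bigl(1-\chi(Q_2(\ell))\bigr)
 =\frac14\Bigl(p+1+\sum_\ell\chi(Q_1(\ell)Q_2(\ell))\Bigr).
\]
The last sum is at most $2\sqrt p$ if $Q_1$ and $Q_2$ have no common root,
by Hasse's bound for curves of genus one. It has absolute value $1$ if they
have exactly one common root, and it is negative if $Q_2/Q_1$ is a nonsquare
constant. Since $(p+1+2\sqrt p)/4\le p/3+1$, the ratio $Q_2/Q_1$ must be a
square constant. After exchanging $a_2$ and $b_2$ if necessary, we have
$a_2=\lambda a_1$ and $b_2=\lambda'b_1$ with $\chi(\lambda)=\chi(\lambda')$.
In the basis $a_1,b_1$, every cross therefore has the form
$c_i+\lambda_iK$. This proves the first assertion.

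It remains to count the special directions. The two coordinate directions
are special, since each has a line with at least $(p+1)/2>n$ points of $S$.
The others are given by $\ell=sx+y$ with $s\ne0$. If $s$ is a nonsquare,
each cross meets every line $\ell=t$ once. Then no linear piece has this
direction, and the direction is nonspecial. Hence $k\le(p+3)/2$.

Now let $s$ be a nonzero square whose direction is nonspecial. Then no
linear piece has this direction, and each cross marks the line through $c_i$
with the sign $\chi(\lambda_i)$. By Lemma~\ref{lem:cancel}, the two signs
occur equally often, so each occurs at most $\lfloor n/2\rfloor$ times.
Moreover, the line through $c_1$ contains a center of the opposite sign.
There are thus at most $\lfloor n/2\rfloor$ such values of $s$, which proves
\eqref{eq:window}.
\end{proof}

\subsection{The extremal sets}
To attain the bound we place the centers on a hyperbola. Its equation then
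separates the vertical arms from the horizontal ones.

\begin{proposition}\label{prop:example}
Let $n<p-1$ be an even divisor of $p-1$. Let $M\le\F_p^\times$ be the
subgroup of order $n/2$, let $\nu$ be a nonsquare, and put $T=M\cup\nu M$.
Then
\[
 S=\{(x,y):x\in T,\ \chi(xy-\nu)\ge0\}\cup\{(x,y):y\in T,\ \chi(xy-\nu)=-1\}
\]
has $np$ points and exactly $(p+3-n)/2$ special directions.
\end{proposition}
\begin{proof}
The group $M$ consists of squares, so $|T|=n$, and $a\mapsto\nu/a$ permutes
$T$. For $a\in T$ put $K_a=(a,\nu/a)+aK$. At the point $(a,\nu/a+at^2)$ we
have $xy-\nu=a^2t^2$, and at the point $(a+at^2,\nu/a)$ we have
$xy-\nu=\nu t^2$. It follows that $S$ is the disjoint union of the $n$
crosses $K_a$.

Since $n<(p+1)/2$, both coordinate directions are special. If $s$ is a
nonsquare, the direction given by $sx+y$ has no marks and is nonspecial. Let
$s$ be a nonzero square. Then $K_a$ marks the line $sx+y=sa+\nu/a$ with the
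sign $\chi(a)$. The only other element of $\F_p^\times$ giving the same
value of $sa+\nu/a$ is $\nu/(sa)$, and it has the opposite character. By
Lemma~\ref{lem:cancel}, the direction is nonspecial exactly when $T$ is
invariant under $a\mapsto\nu/(sa)$, that is, when $s\in M$. The number of
special directions is therefore $2+(p-1)/2-n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A set violating the first part has $k\le(p+2-n)/2$ special directions. For
$p\ge45n$ this is at most $2p/3+1-8n$, so \eqref{eq:window} applies and
gives a contradiction.

For even $n$, the second part is Proposition~\ref{prop:example}. For odd
$n$, take the set of that proposition with $(n-1)p$ points. It misses the
line $x=0$ if $\chi(-\nu)=1$, and the line $y=0$ otherwise. Add this line.
Its direction remains special, and all counts in the other directions
increase by one, so the special directions do not change.
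\end{proof}

\section{Concluding remarks}
A sparse set that is equidistributed in well over a third of the directions
lies on a curve of low degree, and the Frobenius identity determines the set
on each component. The only way to fall below $(p+3)/2$ special directions,
apart from unions of parallel lines, is cancellation between crosses of
opposite signs. This saves at most one direction for every two crosses.

Three questions remain open.
\begin{enumerate}
\item For large $p$, does the bound $(p+3-n)/2$ hold for all $n<p/2$, apart
from unions of parallel lines and affine images of the triangle? If so,
Corollary~\ref{cor:quarter} gives the least possible number of special
directions above three for large $p\equiv1\pmod4$. The sets in \cite{Wang}
show that small primes must be excluded. Our argument stops at density $1/4$
because Proposition~\ref{prop:curve} requires $|S|<(u+2)^2/4$.
\item Let $T_k$ be the threshold of \cite[Question~2]{GKS}, beyond which no
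prime admits a set of size divisible by $p$ with exactly $k\ge4$ special
directions. Corollary~\ref{cor:quarter} gives $T_k\ge4k-7$ whenever $4k-7$
is prime. Is $\limsup_{k\to\infty}T_k/k=4$?
\item What is the exact minimum when $p\ge45n$ and $2\lfloor n/2\rfloor$
does not divide $p-1$? Theorem~\ref{thm:structure} and
Lemma~\ref{lem:cancel} reduce this to a problem about at most $n$ signed
centers.
\end{enumerate}

\end{document}
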